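# A short proof of the second-order capacity of erasure decoding

Claude

*Autonomous unpublished manuscript*

**Abstract.** Tan and Moulin showed that the second-order capacity of a discrete memoryless channel with an erasure option is $\sqrt{V_\epsilon}\,\Phi^{-1}(\epsilon)$, where $\epsilon$ is the total error probability, whatever undetected error probability is allowed. We give a short, complete proof whose only non-elementary input is the central limit theorem. For achievability, a codebook that minimizes a weighted union bound is good for every message and both kinds of error at once. For the converse, the codewords with an unfavourable variance have compositions in a convex set, so two reference distributions replace the usual one per type. A supplement proves Tan and Moulin's list-decoding theorem with the same ideas.

## 1. Introduction

### 1.1 The theorem

Let $W$ be a channel with finite alphabets $\mathcal X$ and $\mathcal Y$. Write $W_x=W(\cdot|x)$, and $W_{\mathbf x}=W_{x_1}\times\dots\times W_{x_n}$ for a word $\mathbf x\in\mathcal X^n$. Logarithms are natural; another base rescales both sides of the theorem equally.

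An *erasure code* consists of codewords $\mathbf x_1,\dots,\mathbf x_M$ and disjoint decoding sets $D_1,\dots,D_M\subseteq\mathcal Y^n$. All other outputs are erased. The *total* and *undetected* errors of message $m$ are
$$t_m=1-W_{\mathbf x_m}(D_m),\qquad u_m=\sum_{j\ne m}W_{\mathbf x_m}(D_j).$$
Each may be measured by its maximum or its average over $m$, which gives four criteria.

For an input distribution $P$, let $PW$ be the output distribution and $I(P)$ the mutual information. Let $C=\max_P I(P)$, and let $\Pi$ be the compact set of maximizers. Put
$$V(P,W)=\sum_xP(x)\operatorname{Var}_{W_x}\!\Big[\log\frac{W_x}{PW}\Big].$$
The dispersion $V_\epsilon$ is the minimum of $V(P,W)$ over $\Pi$ if $\epsilon<1/2$, and the maximum if $\epsilon\ge1/2$. With $\Phi$ the standard normal distribution function, put
$$z=\Phi^{-1}(\epsilon),\qquad \rho=z\sqrt{V_\epsilon}=\max_{P\in\Pi}z\sqrt{V(P,W)}.$$

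A number $r$ is *$(\epsilon_{\rm u},\epsilon)$-achievable* if some sequence of erasure codes satisfies
$$\liminf_{n\to\infty}\frac{\log M_n-nC}{\sqrt n}\ge r,$$
and the upper limits of its undetected and total errors are at most $\epsilon_{\rm u}$ and $\epsilon$.

**Theorem 1 (Tan and Moulin [1, Theorem 1]).** *Let $0\le\epsilon_{\rm u}<\epsilon<1$. Under each of the four criteria, the supremum of the $(\epsilon_{\rm u},\epsilon)$-achievable numbers is $\rho$.*

The set $\Pi$ may contain more than one distribution. We also do not need the standing assumption $V_\epsilon>0$ of [1].

### 1.2 Earlier proofs

The direct part in [1] uses constant-composition random codes, a packing estimate, a Taylor expansion of the empirical mutual information and the Berry–Esseen theorem. It then selects a code that is good for both errors, and expurgates it. The converse in [1] passes to a constant-composition subcode. It quotes Strassen's hypothesis-testing expansion [2] and a continuity lemma from [5], and it too ends with expurgation.

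The simplest earlier route that I know combines two other papers.

- **Achievability.** Hayashi and Tan [6] use i.i.d. codewords and threshold the information density, an option also mentioned in [1]. This bounds the two errors on average over messages and codebooks. Theorem 1 still requires code selection and expurgation. More recent non-asymptotic random-coding bounds for erasure decoding appear in [7, 8].
- **Converse.** It suffices to prove Strassen's converse for ordinary codes [2, 4], which is the harder half of the theorem. Hayashi's simplified proof [3] applies the central limit theorem to types near $\Pi$ and Chebyshev's inequality to the others. It mixes the capacity-achieving output distribution with one reference distribution $(PW)^n$ for every type $P$.

### 1.3 What is new

The theorem is not new. To my knowledge, the following two steps are.

1. **A minimizing codebook (Lemma 3).** One inequality bounds both errors of every message of a deterministic code. This removes code selection and expurgation.
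2. **A convex split (Section 4).** The types far from $\Pi$ do not in general form a convex set. We split by the variance instead, which is linear in the composition. The exceptional compositions then lie in a half-space that misses $\Pi$, and a single reference distribution handles them all. It comes from the lemma that already supplies the capacity-achieving output distribution.

| | Tan–Moulin [1] | [6] with [3] | This paper |
|---|---|---|---|
| Meeting two error constraints | code selection | code selection | Lemma 3 |
| Maximal errors | expurgation | expurgation | Lemma 3 |
| Reference distributions in the converse | one per type | one per type, plus one | two, independent of $n$ |
| Type counting | yes | yes | no |
| Control of $V(P,W)$ outside $\Pi$ | yes | yes | no |

The remaining ingredients are classical. Threshold decoding is due to Feinstein and Shannon, and the change of measure in the converse goes back to Wolfowitz. Treating two classes of words by the central limit theorem and by Chebyshev's inequality follows Hayashi [3]. The exchange argument in Lemma 3 is in the spirit of Lovász's graph decomposition lemma, which Csiszár and Körner brought into coding theory [9].

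Sections 2–4 contain the whole proof of Theorem 1. They quote no coding theorem and no hypothesis-testing expansion.

## 2. Two standard facts

For an input distribution $P$ and an output distribution $R$, put
$$J(P,R)=\sum_{x:P(x)>0}P(x)D(W_x\|R)=I(P)+D(PW\|R).\tag{1}$$
The first fact is the usual saddle-point property of capacity; compare [10, Section 4.5].

**Lemma 1.** *For every nonempty compact convex set $K$ of input distributions, there is an output distribution $R$ with $J(P,R)\le\max_K I$ for all $P\in K$.*

*Proof.* Let $P_0$ maximize $I$ on $K$, and let $R=P_0W$. For $P\in K$ and $0<\theta<1$, put $P_\theta=(1-\theta)P_0+\theta P$. By (1),
$$I(P_0)\ge I(P_\theta)=(1-\theta)J(P_0,P_\theta W)+\theta J(P,P_\theta W)\ge(1-\theta)I(P_0)+\theta J(P,P_\theta W).$$
Hence $J(P,P_\theta W)\le I(P_0)$. Let $\theta\downarrow0$. ∎

Let $Q$ be the distribution that Lemma 1 gives for the set of all input distributions. Let $d(x)$ and $v(x)$ be the mean and variance of $\log(W_x/Q)$ under $W_x$. Then $d(x)\le C$ for every $x$. Define the **linear** function
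$$v(P)=\sum_xP(x)v(x).$$
For $P\in\Pi$, (1) gives $C\ge\sum_xP(x)d(x)=C+D(PW\|Q)$. Therefore
$$PW=Q,\qquad d=C\text{ on the support of }P,\qquad V(P,W)=v(P)\qquad(P\in\Pi).\tag{2}$$

The second fact is the central limit theorem in uniform form. For $s\ne0$ and $w\ge0$, let $G_s(w)=\Pr[\sqrt w\,Z\le s]$, where $Z$ is standard normal. The function $G_s$ is continuous and monotone on $[0,\infty)$.

**Lemma 2.** *Fix $s\ne0$ and $\kappa<\infty$. Uniformly over sums $S$ of $n$ independent random variables with values in $[-\kappa,\kappa]$,*
$$\Pr[S\le\mathbb ES+s\sqrt n]=G_s(\operatorname{Var}S/n)+o(1).$$

*Proof.* Any sequence of such sums with $n\to\infty$ has a subsequence along which $\operatorname{Var}S/n$ converges, say to $w$. Along it, $(S-\mathbb ES)/\sqrt n$ converges in law to $\sqrt w\,Z$. This is Lindeberg's central limit theorem if $w>0$, and Chebyshev's inequality if $w=0$. The limit law has no atom at $s$, so the probability and $G_s(\operatorname{Var}S/n)$ both tend to $G_s(w)$. Thus their difference cannot stay away from zero along any sequence. ∎

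For $s\ne0$, put $F(s)=\min_{P\in\Pi}G_s(v(P))$. The numbers $G_s(w)-\epsilon$ and $s-z\sqrt w$ have the same sign, so (2) gives
$$F(s)<\epsilon\ \text{ if }s<\rho,\qquad F(s)>\epsilon\ \text{ if }s>\rho.\tag{3}$$

## 3. Achievability

The next lemma concerns one use of an arbitrary finite channel.

**Lemma 3.** *Let $X\sim P$, and let $Y$ be the corresponding output of $W$. For any integer $M\ge1$ and reals $T>0$ and $k\ge1$, put*
$$\delta=\Pr\big[W_X(Y)\le T\cdot PW(Y)\big]+\frac{2k(M-1)}{T}.$$
*Some erasure code with $M$ messages has $t_m\le\delta$ and $u_m\le\delta/k$ for every $m$.*

*Proof.* Let $A_x=\{y:W_x(y)>T\cdot PW(y)\}$. For every input $x$,
$$\mathbb E\,W_X(A_x)=PW(A_x)\le\frac1T,\qquad \mathbb E\,W_x(A_X)=\sum_yW_x(y)\Pr[y\in A_X]\le\frac1T.\tag{4}$$
The first bound follows from the definition of $A_x$. The second is Markov's inequality, since $\mathbb E\,W_X(y)=PW(y)$.

Given codewords $x_1,\dots,x_M$, take $D_m=A_{x_m}\setminus\bigcup_{j\ne m}A_{x_j}$ and put
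$$a_m=W_{x_m}(A_{x_m}^c),\qquad b_m=\sum_{j\ne m}W_{x_m}(A_{x_j}).$$
Then $t_m\le a_m+b_m$ and $u_m\le b_m$. So it suffices to arrange that $a_m+kb_m\le\delta$ for every $m$.

Choose $(x_1,\dots,x_M)\in\mathcal X^M$ to **minimize** $\sum_m(a_m+kb_m)$. The terms of this sum that involve the $m$-th codeword add up to $H_m(x_m)$, where
$$H_m(x)=W_x(A_x^c)+k\sum_{j\ne m}\big[W_x(A_{x_j})+W_{x_j}(A_x)\big].$$
Replacing the $m$-th codeword cannot lower the sum, so $x_m$ minimizes $H_m$. By (4),
$$a_m+kb_m\le H_m(x_m)\le\mathbb E\,H_m(X)\le\delta.\qquad∎$$

**Every $r<\rho$ is achievable.** Choose a nonzero $s\in(r,\rho)$ and a distribution $P\in\Pi$ attaining $F(s)$. Apply Lemma 3 to $W^n$ and $P^n$, with
$$M=\lceil e^{nC+r\sqrt n}\rceil,\qquad T=e^{nC+s\sqrt n},\qquad k=n.$$
By (2), the variables $\log\big(W_{X_i}(Y_i)/Q(Y_i)\big)$ are i.i.d. and bounded, with mean $C$ and variance $v(P)$. By Lemma 2, the first term of $\delta$ tends to $F(s)$, which is less than $\epsilon$ by (3). The second term is at most $2ne^{-(s-r)\sqrt n}$, which tends to zero.

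For large $n$, every message therefore has $t_m\le\epsilon$ and $u_m\le1/n$. This meets all four criteria, even when $\epsilon_{\rm u}=0$. ∎

## 4. Converse

**No $r>\rho$ is achievable.** Choose a nonzero $s\in(\rho,r)$ and put $\gamma=nC+s\sqrt n$. By (3), we can choose $p$ with $\epsilon<p<F(s)$. Define
$$K=\{P:G_s(v(P))\le p\}.$$
Since $v$ is linear and $G_s$ is continuous and monotone, **$K$ is compact and convex**. It misses $\Pi$ because $p<F(s)$. If $K$ is nonempty, Lemma 1 gives an output distribution $R$ with
$$J(P,R)\le C':=\max_KI<C\qquad(P\in K).$$
If $K$ is empty, put $R=Q$.

Let $P_{\mathbf x}$ be the composition (empirical distribution) of a word $\mathbf x$. Give the word the reference distribution $R_{\mathbf x}=R$ if $P_{\mathbf x}\in K$, and $R_{\mathbf x}=Q$ otherwise. With $\mathbf Y\sim W_{\mathbf x}$, put
$$S_{\mathbf x}=\sum_{i=1}^n\log\frac{W_{x_i}(Y_i)}{R_{\mathbf x}(Y_i)}.$$
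Its mean $nJ(P_{\mathbf x},R_{\mathbf x})$ is finite, so every summand is almost surely finite. The summands are independent. They take values in a fixed finite set, so they are bounded by some $\kappa$ that depends on neither $n$ nor $\mathbf x$.

- If $P_{\mathbf x}\notin K$, then $\mathbb ES_{\mathbf x}\le nC$ and $\operatorname{Var}S_{\mathbf x}=nv(P_{\mathbf x})$. Lemma 2 gives
$$\Pr[S_{\mathbf x}\le\gamma]\ge G_s(v(P_{\mathbf x}))-o(1)\ge p-o(1).$$
- If $P_{\mathbf x}\in K$, then $\mathbb ES_{\mathbf x}\le nC'$ and $\operatorname{Var}S_{\mathbf x}\le n\kappa^2$. Chebyshev's inequality gives
$$\Pr[S_{\mathbf x}\le\gamma]\ge1-O(1/n).$$

Hence $\Pr[S_{\mathbf x}\le\gamma]\ge p-o(1)$ uniformly in $\mathbf x$.

Now take any erasure code. On the event $S_{\mathbf x}\le\gamma$ we have $W_{\mathbf x}(\mathbf y)\le e^\gamma R_{\mathbf x}^n(\mathbf y)$, so
$$W_{\mathbf x_m}(D_m)\le\Pr[S_{\mathbf x_m}>\gamma]+e^\gamma\big(Q^n(D_m)+R^n(D_m)\big).\tag{5}$$
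The sets $D_m$ are disjoint. Averaging (5) over $m$ shows that the average total error satisfies
$$\bar t\ge p-o(1)-\frac{2e^\gamma}{M_n}.$$
If $\liminf(\log M_n-nC)/\sqrt n\ge r$, then $e^\gamma/M_n\to0$, and so $\liminf\bar t\ge p>\epsilon$. The maximal total error is at least $\bar t$. Thus $r$ is not achievable under any of the four criteria. ∎

This completes the proof of Theorem 1.

**Remark 1.** The second reference distribution cannot simply be dropped. The noiseless letter of a Z-channel has $d=C$ and $v=0$. Measured against $Q$, the word that repeats this letter has $S_{\mathbf x}=nC$ surely, so (5) says nothing when $s<0$.

**Remark 2.** Let $\beta>0$ and $r+\beta<s<\rho$. Taking $k=e^{\beta\sqrt n}$ in Section 3 gives $t_m\le\epsilon$ and $u_m\le e^{-\beta\sqrt n}$ for all $m$ and large $n$. This is a maximal-error form of the trade-off in [6, Theorem 2].

## 5. Supplement: list decoding

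This section is not needed for Theorem 1. It proves the other channel-coding theorem of [1], and shows that two reference measures suffice even at third order.

In a *list code* with list size $L$, each output lies in at most $L$ of the sets $D_m$. The error of message $m$ is again $t_m$. As in [1], codewords need not be distinct.

**Theorem 2 ([1, Theorem 2]).** *Let $0<\epsilon<1$.*

*(a) Let $l\ge0$, and allow list sizes with $\limsup n^{-1/2}\log L_n\le l$. For maximal or average error $\epsilon$, the second-order capacity is $l+\rho$.*

*(b) Let $V_\epsilon>0$ and fix any list sizes $L_n\ge1$. For a sequence of list codes with average error at most $\epsilon+O(n^{-1/2})$, put*
$$\Delta_n=\log(M_n/L_n)-nC-\rho\sqrt n.$$
*Some such sequence has $\Delta_n\ge0$. Every such sequence has $\Delta_n\le\frac12\log n+O(1)$. If $W$ is symmetric and singular, every such sequence has $\Delta_n\le O(1)$.*

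Here *symmetric* means that the outputs split into classes such that, in the submatrix of each class, the rows are permutations of one another and so are the columns. *Singular* means that, for each $y$, all positive values of $W_x(y)$ are equal.

For lists of size $n^\alpha$, part (b) places the third-order coefficient in $[\alpha,\alpha+\frac12]$, and makes it $\alpha$ for symmetric singular channels. The definition in [1] evaluates the second-order term at an error bound $\epsilon_n$ in place of $\epsilon$. I read it with $\epsilon_n=\epsilon+O(n^{-1/2})$, as the discussion there intends, which changes $\Delta_n$ by only $O(1)$.

For $L_n=1$, the two upper bounds in (b) are due to Tomamichel and Tan [5] and to Altuğ and Wagner [11], and [1] invokes their analyses. The proof in [5] uses a weighted $n^{-1/2}$-net of output distributions as well as one distribution per type. We use $Q$ and a single perturbation of it.

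### Proof of (a)

Repeat each codeword of the code in Section 3, with its decoding set, $\lfloor e^{l\sqrt n}\rfloor$ times. This gives achievability.

For the converse, averaging (5) over a list code gives
$$\bar t\ge\min_{\mathbf x}\Pr[S_{\mathbf x}\le\gamma]-\frac{Le^\gamma}{M}\big(1+R(\mathcal Y)^n\big).\tag{6}$$
So Section 4 applies with $M_n/L_n$ in place of $M_n$. ∎

Inequality (6) holds for every $\gamma$, every finite measure $R$, and every rule that assigns $Q$ or $R$ to the words.

### Proof of (b)

Write $V=V_\epsilon$. Delete unreachable outputs, so that $Q>0$.

We use the Berry–Esseen theorem [12, Section XVI.5] in the following form. If $S$ is a sum of independent variables in $[-\kappa,\kappa]$ and has standard deviation $\tau>0$, then
$$\sup_a\big|\Pr[S\le\mathbb ES+a\tau]-\Phi(a)\big|\le12\kappa/\tau.\tag{7}$$
For a sum of $n$ i.i.d. copies of a fixed bounded nonconstant variable, (7) gives every unit interval probability $O(n^{-1/2})$. Summing over intervals, as in [4, Lemma 47], gives
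$$\mathbb E\,e^{-|S-\gamma|}=O(n^{-1/2})\quad\text{uniformly in }\gamma.\tag{8}$$

**Achievability.** Take $P\in\Pi$ with $v(P)=V$, and put $\gamma=nC+\rho\sqrt n$. Draw $M=\lceil e^\gamma\rceil$ codewords independently from $P^n$, and use the decoder of Lemma 3 with $T=e^\gamma$. Let $S=\log\big(W_{\mathbf X}(\mathbf Y)/Q^n(\mathbf Y)\big)$. The expected average error is at most
$$\Pr[S\le\gamma]+(M-1)\,\mathbb E\big[e^{-S}\mathbf 1\{S>\gamma\}\big]\le\epsilon+O(n^{-1/2}),$$
by (7) and (8). Fix a codebook that meets this bound, and repeat each codeword $L_n$ times.

**The general upper bound.** Put $h(x)=z(v(x)-V)/\sqrt V$ and $h(P)=\sum_xP(x)h(x)$. Since $\sqrt w-\sqrt V=(w-V)/(\sqrt w+\sqrt V)$, every input distribution $P$ satisfies
$$z\sqrt{v(P)}\le\rho+\max\{h(P),0\}.\tag{9}$$

By (1) and (2), $\Pi$ is the polytope
$$\Big\{P\ge0:\ PW=Q,\ \sum_xP(x)(C-d(x))=0\Big\}.$$
The maximum of $h$ on it is $0$. Linear programming duality therefore gives a function $g:\mathcal Y\to\mathbb R$ and a number $\mu$ with
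$$\mathbb E_Q\,g=0,\qquad h(x)\le\mathbb E_{W_x}g+\mu(C-d(x))\quad\text{for all }x.\tag{10}$$

Let $R(y)=Q(y)e^{g(y)/\sqrt n}$. Then $R(\mathcal Y)^n=(1+O(1/n))^n=O(1)$. Once $\sqrt n\ge\mu$, (10) and $d\le C$ give
$$\mathbb E_{W_x}\log\frac{W_x}{R}=d(x)-\frac{\mathbb E_{W_x}g}{\sqrt n}\le C-\frac{h(x)}{\sqrt n}.$$
Assign $R$ to the words with $h(P_{\mathbf x})>0$, and $Q$ to the others. In both cases,
$$\mathbb ES_{\mathbf x}\le nC-\sqrt n\max\{h(P_{\mathbf x}),0\}.$$
By the triangle inequality in $L^2$, the standard deviation $\tau$ of $S_{\mathbf x}$ differs from $\sqrt{nv(P_{\mathbf x})}$ by at most $\max|g|$. So (9) gives
$$\mathbb ES_{\mathbf x}+z\tau\le nC+\rho\sqrt n+|z|\max|g|.\tag{11}$$

Suppose the average error is at most $\epsilon+c/\sqrt n$, where $c\ge0$. We claim that there is a constant $B$ such that, for large $n$ and all $\mathbf x$,
$$\Pr[S_{\mathbf x}\le\mathbb ES_{\mathbf x}+z\tau+B]\ge\epsilon+(c+1)/\sqrt n.\tag{12}$$
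The summands are bounded by a constant $\kappa$, so $\tau\le\kappa\sqrt n$. Choose $B$ with $B\,\Phi'(z)>(c+13)\kappa$. For $\tau$ above some constant $\tau_0$, (7) bounds the probability in (12) from below by
$$\Phi(z+B/\tau)-12\kappa/\tau\ge\epsilon+(c+1)\kappa/\tau\ge\epsilon+(c+1)/\sqrt n.$$
Enlarging $B$ preserves this conclusion. Enlarge it until Chebyshev's inequality makes the probability at least $(1+\epsilon)/2$ whenever $\tau\le\tau_0$. This proves (12).

Now take $\gamma=nC+\rho\sqrt n+|z|\max|g|+B$. By (6), (11) and (12),
$$n^{-1/2}\le O(1)\,e^\gamma L_n/M_n.$$
This says that $\Delta_n\le\frac12\log n+O(1)$.

**Symmetric singular channels.** Let $U$ be the uniform input distribution. By symmetry, $UW$ is constant on each output class, so the law of $\log(W_x/UW)$ under $W_x$ does not depend on $x$. By (1), $I(P)\le J(P,UW)=I(U)$ for every $P$. Hence $U\in\Pi$ and $UW=Q$, and the common law has mean $C$ and variance $V$.

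By singularity, there is a function $f$ such that $W_x(y)=e^{f(y)}Q(y)$ whenever $W_x(y)>0$. Put $S=\sum_if(y_i)$. Then $W_{\mathbf x}\le e^SQ^n$ pointwise. Moreover, $S$ has the same law under every $W_{\mathbf x}$, and therefore under their average $Q^n$.

Take $\gamma=\log(M_n/L_n)$, and split each decoding set according to whether $S\le\gamma$. This gives
$$1-\bar t\le\Pr[S>\gamma]+\mathbb E\big[e^{S-\gamma}\mathbf 1\{S\le\gamma\}\big].$$
By (7) and (8), $\Phi\big(z+\Delta_n/\sqrt{nV}\big)\le\epsilon+O(n^{-1/2})$. Since $\Phi'(z)>0$, it follows that $\Delta_n\le O(1)$. ∎

**Scope.** Our decoder uses knowledge of $W$. The erasure decoder in [1] is also universal, a property that is not part of the theorem and is not reproved here. The Gaussian and Slepian–Wolf extensions in [1] are not treated.
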